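\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\E{{\mathbb E}}
\def\Xv{{\mathbf X}}
\def\Yv{{\mathbf Y}}
\def\Zv{{\mathbf Z}}
\def\hv{{\mathbf h}}
\def\Psiv{{\mathbf\Psi}}
\def\Fb{\bar F}
\def\ent{{\mathsf h}}
\def\one{{\mathbf 1}}
\def\Av{\operatorname{Av}}
\def\Col{C_{\rm ol}}
\def\Ccl{C_{\rm cl}}
\def\Cind{C_{\rm ind}}
\def\Ccsi{C_{\rm csi}}
\def\RB{R_{\rm B}}
\newcommand{\br}[3]{\langle #1\rangle_{#2}^{#3}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Secret Key Generation Over Slow Fading Channels: Beyond the Broadcast Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secret-key generation is studied for slow-fading channels with no channel state information (CSI) at the transmitter and a few bits of public feedback per slot. The layered broadcast rate of Tang, Liu, Spasojevi\'c and Poor is shown to be the key capacity when the slots are coded independently, and is then improved by coding across slots. For their protocol, new lower and upper bounds are derived. The bounds give the capacity when the legitimate channel has two states, and when the eavesdropper's channel does not fade. If the transmitter may act on the feedback of earlier slots, a second scheme is strictly better than the broadcast approach for all fading densities with positive capacity, at every power. As the power grows, this scheme attains the capacity with perfect transmitter CSI. The fading distributions for which that benchmark is attained at finite power are characterized completely. The capacity for general distributions at finite power remains open.
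\end{abstract}

\section{Introduction}

Noise can protect a transmission from an eavesdropper. This was established for the wire-tap channel by Wyner \cite{Wyner} and by Csisz\'ar and K\"orner \cite{CK}, and for key agreement with public discussion by Maurer \cite{Maurer} and by Ahlswede and Csisz\'ar \cite{AC}. Fading gives further protection, since the legitimate receiver (Bob) sometimes has a better channel than the eavesdropper (Eve) even when he is weaker on average. Gopala, Lai and El Gamal \cite{GLE} found the secrecy capacity under slow fading when the sender (Alice) knows Bob's channel state in advance. Wong, Bloch and Shea \cite{WBS} found the key capacity of fading channels with unlimited public discussion.

Less is known when Alice has neither resource. Without feedback, the bounds of Basciftci \emph{et al.}\ \cite{BGKO} meet when the two channel gains are stochastically ordered, and layered transmission of secret messages was studied in \cite{BMK,LLPS}. Retransmission schemes with one feedback bit per slot appear in \cite{HARQ,Ghany,RKA,BGKO}. The work closest to ours is that of Tang, Liu, Spasojevi\'c and Poor \cite{TLSP}, which builds on the broadcast approach of \cite{SS}. There, each slot carries a superposition of fresh messages, Bob reports which layers he has decoded, and those layers are hashed into a key. Theorem~1 of \cite{TLSP} gives the resulting rate. No converse is given, and the numerical results leave a gap to the rate with perfect CSI.

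In this paper, we improve that rate and prove converses for the same channel. The broadcast approach wastes information in two ways. A decoded layer usually had capacity to spare, and a layer that narrowly fails is thrown away. Our first scheme fills the spare capacity with a codeword that spans many slots, and stays within the protocol of \cite{TLSP}. Our second scheme uses the spare capacity to repair layers that failed earlier. It needs the same kind of feedback, but Alice must receive it while she is still transmitting.

Several ingredients come from earlier work. Separate randomization in each slot is used in \cite{GLE}. Repairing old slots from delayed CSI is Popovski's backtrack retransmission \cite{Popovski}, and reconciliation over a wire-tap channel is analyzed in \cite{KDW,PER}. Our converses rest on the relation between mutual information and minimum mean-square error (MMSE) \cite{GSV} and on the single-crossing property \cite{GWSV}. These tools were applied to fading broadcast channels in \cite{TY}, and to superposition and wire-tap codes in \cite{BS,BSPS}.

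Section~\ref{s:model} fixes the model and Section~\ref{s:scheme} describes the schemes. The main bounds are in Section~\ref{s:rate}, and the capacity results that follow from them are in Section~\ref{s:cap}. Section~\ref{s:ray} treats Rayleigh fading, and Section~\ref{s:concl} concludes with what remains open.

\section{System Model}\label{s:model}

\subsection{Channel Model}

There are $M$ slots of $N$ complex symbols each, and $n=MN$. In slot $m$, Bob ($i=1$) and Eve ($i=2$) observe
\[
\Yv_{im}=\sqrt{h_{im}}\,\Xv_m+\Zv_{im},\qquad \E\|\Xv_m\|^2\le NP,
\]
where the noise entries are $\mathcal{CN}(0,1)$ and $P>0$. All gains and noises are mutually independent, and each receiver knows its own gains. The gain $h_{im}$ is distributed as a nonnegative variable $h_i$ with finite mean, and $\E h_1>0$. Atoms are allowed. We write
\[
F_i(s)=\Pr(h_i<s),\qquad \Fb_i=1-F_i .
\]
A bold symbol without a slot index denotes the whole sequence. Logarithms are natural, and $\wedge$ and $\vee$ denote minimum and maximum.

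\subsection{Secret Key Generation Protocols}

Alice has private randomness $\xi$. For each slot $m$, Bob publishes a finite-valued function $\Psi_m$ of his observations up to that slot. At the end, Alice computes $K=K(\xi,\Psiv)\in\mathcal K$ and Bob computes $\hat K=\hat K(\Yv_1,\hv_1)$.

\begin{definition}
A key rate $R$ is achievable if there is a sequence of protocols with $n\to\infty$, $\frac1n\log|\mathcal K|\to R$ and
\[
\Pr(K\ne\hat K)\to0,\qquad \tfrac1nH(K|\Yv_2,\hv_2,\Psiv)\to R,\qquad \tfrac1nH(\Psiv)\to0 .
\]
Both $N$ and $M$ may be taken large.
\end{definition}

The last condition makes precise the assumption of very limited feedback in \cite{TLSP}. In our schemes, $\Psi_m$ is a quantized value of $h_{1m}$, with a number of bits that depends only on how closely the rate is to be approached, and $K$ is a function of $(\Xv,\Psiv)$. We consider four capacities:
\begin{itemize}
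\item $\Col$, for \emph{open-loop} protocols, in which $\Xv$ is a function of $\xi$. This is the protocol of \cite[Sec.~II]{TLSP}.
\item $\Cind$, for open-loop protocols in which $\Xv_1,\dots,\Xv_M$ are independent.
\item $C_0$, for protocols without feedback.
\item $\Ccl$, for \emph{closed-loop} protocols, in which $\Xv_m$ is a function of $(\xi,\Psi_1,\dots,\Psi_{m-1})$.
\end{itemize}
Thus $\Cind\vee C_0\le\Col\le\Ccl$. The benchmarks are Bob's ergodic capacity and the secrecy capacity at constant power when Alice knows $h_1$ in advance \cite{GLE}:
\[
\bar C=\E\log(1+h_1P),\qquad \Ccsi=\E\Big[\log\frac{1+h_1P}{1+h_2P}\Big]^+ .
\]

\section{Layered Coding Across Time Slots}\label{s:scheme}

In this section, we introduce a notation for layered codes and outline the two schemes.

\subsection{Layers and Profiles}

We index a layer by the power $v\in(0,P)$ of the layers decoded after it. At gain $g$, a layer of power $dv$ supports the rate
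\[
\frac{g\,dv}{1+gv}=dv\int_0^g w_v(s)\,ds,\qquad w_v(s)=\frac1{(1+sv)^2}.
\]
It is useful to picture the bits of layer $v$ as stacked by \emph{height} $s$, with density $w_v(s)$. A \emph{profile} is a nonincreasing function from $(0,P)$ to $[0,\infty]$. For profiles $\alpha\le\theta$, put
\[
\br{\varphi}{\alpha}{\theta}=\int_0^P\!\int_{\alpha(v)}^{\theta(v)}\varphi\;w_v(s)\,ds\,dv .
\]
Inside the brackets, $F_i$ means $F_i(s)$ and $F_1(\alpha)$ means $F_1(\alpha(v))$. For example, $\bar C=\br{\Fb_1}0\infty$ and $\Ccsi=\br{\Fb_1F_2}0\infty$.

Let $\alpha$ be the inverse of the interference distribution $I(\cdot)$ of \cite{TLSP}, so that layer $v$ is decoded when $h_1\ge\alpha(v)$. The substitution $v=I(s)$ turns the rate of \cite[Theorem~1]{TLSP} into
\begin{equation}\label{e:RB}
\RB(\alpha)=\br{\Fb_1(\alpha)F_2}0\alpha .
\end{equation}
We write $\RB^*=\sup_\alpha\RB(\alpha)$ for its optimized value.

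\subsection{Codebook Construction}

Fix a grid $P>v_0>\dots>v_L=0$ and $0=s_0<\dots<s_J<\infty$. A \emph{grid profile} $t$ vanishes on $(v_0,P)$ and takes a value $t_l\in\{s_0,\dots,s_J\}$ on $(v_l,v_{l-1}]$, with $t_1\le\dots\le t_L$. Let
\[
c_l(s)=\log\frac{1+sv_{l-1}}{1+sv_l}.
\]
The message $W$ of one slot consists of independent uniform bit strings $W_{l,j}$, for $1\le l\le L$ and $1\le j\le J$, of entropy $N[c_l(s_j)-c_l(s_{j-1})]+o(N)$. The strings with first index $l$ form layer $l$. Let $W[t]$ be the part of $W$ \emph{above} $t$, that is, the strings with $s_j>t_l$.

\begin{lemma}\label{l:code}
There are such messages and injective encoders $W\mapsto\Xv$, with $\|\Xv\|^2\le NP$, for which the following hold as $N\to\infty$, for $i=1,2$ and all grid profiles $t\le t'$.
\begin{enumerate}
\item[(a)] The layers with $t_l\le h_i$ can be decoded from $(W[t],\Yv_i,h_i)$ with vanishing error probability.
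\item[(b)] $\frac1NH(W[t]\,|\,W[t'],\Yv_i,h_i)\to\br{F_i}{t}{t'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:code}.
\end{proof}

As far as these entropies are concerned, a receiver sees exactly the bits whose height is below its gain.

\subsection{Communication and Key-Generation Phases}

Both schemes use two profiles $\alpha\le\theta$. Bob feeds back the largest $s_j\le h_1$. In a given slot, layer $v$ is \emph{kept} if $h_1\ge\alpha(v)$, and is \emph{dropped} otherwise.

\subsubsection{Open-Loop Scheme}
The bits above $\theta$ are fixed, and the bits below $\alpha$ are fresh in every slot. The bits between $\alpha$ and $\theta$ form one codeword over all slots. Bob first decodes this codeword, using the dropped layers as well as the kept ones. He then decodes the rest of each kept layer. The key is a hash of everything decoded. The scheme of \cite{TLSP} is the case $\theta=\alpha$.

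\subsubsection{Closed-Loop Scheme}
All bits below $\theta$ are fresh. If $\alpha(v)\le h_1<\theta(v)$, then Bob needs the bits between heights $h_1$ and $\theta(v)$ to decode layer $v$. Alice identifies these \emph{repair bits} from the feedback. She sends them in later slots, by a code that occupies the heights above $\theta$. The key is a hash of the kept layers, and the repair bits are treated as known to Eve.

\section{Secrecy Key Rate}\label{s:rate}

In this section, we give the rates of the two schemes together with converses. Every supremum is over profiles $\alpha\le\theta$. The lower bounds are proved in Appendix~\ref{a:ach} and the upper bounds in Appendix~\ref{a:conv}.

\subsection{Open-Loop Key Generation}

\begin{theorem}\label{t:ol}
For all fading distributions and all $P$,
\begin{align}
\Col&\ge\sup\big\{\RB(\alpha)+\br{F_2-F_1}\alpha\theta\big\},\label{e:ollo}\\
\Col&\le\sup\big\{\RB(\alpha)+\br{F_2-F_1+F_1(\alpha)\Fb_2}\alpha\theta\big\}.\label{e:olup}
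\end{align}
\end{theorem}

The two terms in (\ref{e:ollo}) are earned with the same power in the same slots. Each of them, taken alone, gives an exact capacity.

\begin{theorem}\label{t:exact}
For all fading distributions and all $P$,
\[
\Cind=\RB^*,\qquad C_0=\sup\,\br{F_2-F_1}\alpha\theta .
\]
\end{theorem}

Hence any improvement on \cite{TLSP} requires dependence between slots. The formula for $C_0$ needs no ordering of the gains, and it closes the gap between the bounds of \cite[Theorem~1]{BGKO} in the present model.

\subsection{Closed-Loop Key Generation}

Define
\begin{align*}
G(\alpha,\theta)&=\RB(\alpha)+\br{\Fb_1F_2}\alpha\theta=\br{\Fb_1(s\vee\alpha)F_2}0\theta,\\
D_\varphi(\alpha,\theta)&=\br{(F_1-F_1(\alpha))\varphi}\alpha\theta-\br{\Fb_1}\theta\infty .
\end{align*}
For $\varphi\equiv1$, the quantity $D_1$ is the rate of the repair bits minus the capacity available to carry them. Let $\Gamma(\varphi)$ be the supremum of the average of $G$ over all finite mixtures of pairs $(\alpha,\theta)$ for which the average of $D_\varphi$ is at most zero.

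\begin{theorem}\label{t:cl}
For all fading distributions and all $P$,
\[
\Gamma(1)\le\Ccl\le\Gamma(\Fb_2)\le\Ccsi .
\]
\end{theorem}

The two bounds differ only in the cost of a repair bit. The scheme pays for every such bit, while the converse charges only for those below Eve's gain.

\subsection{Comparisons and Discussions}

Taking $\theta=\alpha$ shows that both (\ref{e:ollo}) and $\Gamma(1)$ are at least $\RB^*$. For the fading densities considered in \cite{TLSP}, the second gain is always strict.

\begin{corollary}\label{c:strict}
If $h_1$ has no atoms and $\Ccsi>0$, then $\Gamma(1)>\RB^*$.
\end{corollary}
\begin{proof}
For each $v$, the inner integral in (\ref{e:RB}) is continuous in $\alpha(v)\in[0,\infty]$ and is at most $\E h_1$. By Helly's selection theorem, some profile $\alpha$ attains $\RB^*$. A constant profile at a point where $\Fb_1F_2>0$ shows that $\RB^*>0$. Hence $\Fb_1(\alpha)F_2(\alpha)>0$ on a set of layers of positive measure. Since $F_1$ is continuous, it follows that $\br{\Fb_1}\alpha\infty>0$ and that $G(\alpha,\alpha+\epsilon)>\RB^*$ for every $\epsilon>0$. Finally, $D_1(\alpha,\alpha+\epsilon)\le\epsilon P-\br{\Fb_1}\alpha\infty$, which is negative for small $\epsilon$.
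\end{proof}

Theorem~\ref{t:exact} suggests that (\ref{e:ollo}) might always be an equality. This is false. The integrands in Theorem~\ref{t:ol} are dominated by $\Fb_1+\Fb_2$, so the slopes of the bounds at $P=0$ are obtained by setting $w_v=1$ and using constant profiles. The slope of (\ref{e:ollo}) is therefore the supremum of
\begin{equation}\label{e:slope}
\int_0^\theta(F_2-F_1)\,ds+\E\big[((h_2\wedge\alpha)-h_1)\one\{h_1<\alpha\}\big].
\end{equation}
Let $h_1$ be uniform on $\{1,2,4\}$ and $h_2$ uniform on $\{0,3\}$. The first term is at most $5/6$, and the second is never positive. Now let Alice repeat each input in two slots. This gives a channel of the same kind, in which each gain is the sum of two independent copies. For that channel, (\ref{e:slope}) equals $\frac53+\frac19(\frac94-2)$ at $(\alpha,\theta)=(3,\infty)$. So $\Col$ has slope at least $\frac56+\frac1{72}$.

\section{Capacity Results}\label{s:cap}

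In this section, we identify cases in which the bounds meet.

\subsection{Two-State Alice-Bob Channel}

\begin{corollary}\label{c:two}
Let $h_1$ take the values $a_1<a_2$, with $p=\Pr(h_1=a_2)$. For every distribution of $h_2$ and every $P$,
\[
\Col=\int_0^P\max\Big\{p\int_0^{a_2}\!F_2w_v\,ds,\ \int_0^{a_2}\!(F_2-F_1)w_v\,ds,\ \int_0^{a_1}\!F_2w_v\,ds\Big\}\,dv .
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{a:cor}.
\end{proof}

The middle term is the one that the broadcast approach lacks.

\subsection{When Transmitter CSI Is Unnecessary}

Let $\underline b$ and $\overline b$ be the essential infimum and supremum of $h_2$.

\begin{corollary}\label{c:csi}
For any $P$, the following are equivalent:
(i) $\Col=\Ccsi$;
(ii) $\Ccl=\Ccsi$;
(iii) $h_1\wedge\overline b$ is almost surely constant on the event $\{h_1>\underline b\}$.
\end{corollary}
\begin{proof}
See Appendix~\ref{a:cor}.
\end{proof}

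Condition (iii) holds whenever Eve's gain is a constant $b$, a case treated in \cite[Sec.~V]{TLSP}. The pair $(\alpha,\theta)=(b,\infty)$ then gives $C_0=\Col=\Ccl=\Ccsi$ for every distribution of $h_1$. By Corollary~\ref{c:strict}, this exceeds $\RB^*$ if $h_1$ has a density and $\Pr(h_1>b)>0$.

\subsection{High Power}

\begin{corollary}\label{c:high}
For all fading distributions, $\Gamma(1)$, $\Ccl$ and $\Ccsi$ have the same limit as $P\to\infty$, namely
\[
\int_0^\infty\Fb_1(s)F_2(s)\,\frac{ds}s=\E\Big[\one\{h_1>h_2\}\log\frac{h_1}{h_2}\Big]\in[0,\infty].
\]
\end{corollary}
\begin{proof}
Let $Q\le P$ and $c<\infty$. Take $\alpha=0$ and $\theta(v)=c\,\one\{v<Q\}$. Then $D_1=\log(1+cQ)-\bar C$, so
\begin{equation}\label{e:high}
\Gamma(1)\ge\int_0^c\Fb_1F_2\,\frac{Q\,ds}{1+sQ}\qquad\text{if }\log(1+cQ)\le\bar C .
\end{equation}
Any fixed $(c,Q)$ is allowed once $P$ is large. As $c,Q\to\infty$, the right side increases to the stated integral, which is also an upper bound on $\Ccsi$.
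\end{proof}

\section{A Rayleigh Fading Channel}\label{s:ray}

In this section, $h_i$ is exponential with mean $\lambda_i$. By Corollaries~\ref{c:strict} and~\ref{c:csi}, $\RB^*<\Ccl<\Ccsi$ at every power.

\subsection{Open-Loop and Closed-Loop Rates}

\begin{corollary}\label{c:ray}
The following hold for Rayleigh fading.
\begin{enumerate}
\item[(a)] If $\lambda_1>\lambda_2$, the rate (\ref{e:ollo}) is strictly larger than both $\RB^*$ and $C_0$, for every $P$.
\item[(b)] As $P\to\infty$,
\[
\Ccl=\log\Big(1+\frac{\lambda_1}{\lambda_2}\Big)-O\Big(\frac{\log^2P}{P}\Big),
\]
whereas $\sup_P\Col<\log(1+\lambda_1/\lambda_2)$.
\item[(c)] For fixed $P$ and $\lambda_1$, $\Gamma(1)/\Ccl\to1$ as $\lambda_2\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{a:cor}.
\end{proof}

By (b), the closed-loop scheme at some finite power outperforms every open-loop scheme, including the broadcast approach, at any power.

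\subsection{Numerical Examples}

We compare the slopes at $P=0$, in nats per unit power. As in (\ref{e:slope}), we set $w_v=1$. Let $\lambda_1=1$, $u=e^{-\alpha}$ and $z=e^{-\theta}$.

First let $\lambda_2=1/2$. The slope of $\RB$ is $u(\alpha-\frac12+\frac12u^2)$, with maximum about $0.229$. The slope of $C_0$ is $0.5$. In Theorem~\ref{t:ol} the choice $\theta=\infty$ is optimal. The lower bound adds $u-u^2/2$ to the slope of $\RB$, and the sum exceeds $0.535$ at $\alpha=0.6$. The upper bound is $\max_\alpha u(\alpha+\frac12)=e^{-1/2}<0.607$.

Next let $\lambda_2=1$, which is the example of \cite{TLSP}. The slopes of $G$, $D_1$ and $D_{\Fb_2}$ are
\[
g=-u\log u+\tfrac12u^2-z+\tfrac12z^2,\qquad u(\theta-\alpha-1),\qquad d=\tfrac12(u-z)^2-z .
\]
The broadcast approach has $z=u$ and reaches about $0.162$. With $u=0.4$ and $\theta\uparrow\alpha+1$, the closed-loop scheme exceeds $0.310$. For the converse, $g-0.42d$ is convex in $z\in[0,u]$, and at both endpoints it is at most $0.42$ for every $u$. Thus the slope of $\Ccl$ lies between $0.310$ and $0.42$. The slope of $\Ccsi$ is $0.5$.

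\section{Conclusions}\label{s:concl}

We have shown that the broadcast approach is optimal among schemes with independent slots, and that coding across slots improves on it. We have determined the open-loop capacity for two-state legitimate channels, the closed-loop capacity in the high-power limit, and all cases in which the lack of transmitter CSI costs nothing.

We have not determined $\Col$ or $\Ccl$ for general distributions at finite power, and this includes Rayleigh fading. For Rayleigh fading with $\lambda_1\le\lambda_2$, the rate (\ref{e:ollo}) reduces to $\RB^*$, so our improvement there needs the closed loop. Whether $\Col=\RB^*$ in that case is open.

\appendices

\section{Proof of Lemma~\ref{l:code}}\label{a:code}

The mutual information of a superposition code is known \cite[Theorem~2]{BS}. We need it for all the subcodes at once, so we give the argument. Put
\[
\Omega(g,t)=\br{\one\{s\le g\}}0t ,
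\]
which equals $\sum_lc_l(g\wedge t_l)$ for a grid profile.

Fix $\delta\in(0,1)$, and give $W_{l,j}$ a length of $\lfloor(1-\delta)N[c_l(s_j)-c_l(s_{j-1})]/\log2\rfloor$ bits. For each value of layer $l$, draw an independent codeword with i.i.d.\ $\mathcal{CN}(0,v_{l-1}-v_l)$ entries. Let $\Xv$ be the sum of the $L$ selected codewords, and let $\Yv(g)$ be the output at gain $g$.

Fix $g$ and $t$. The layers with $t_l\le g$ are the first $k$, for some $k$. Given $W[t]$, layer $l$ is a random code of rate at most $(1-\delta)c_l(t_l)$. Once the earlier layers are removed, it sees a Gaussian channel of capacity $c_l(g)$, on average over the later codebooks. So successive decoding recovers the first $k$ layers with vanishing average error probability.

Now reveal further bits, so that layer $l$ is left with rate $(1-\delta)c_l(g\wedge t_l)+o(1)$. This cannot increase the conditional mutual information between $W$ and $\Yv(g)$, and it makes all layers decodable. Fano's inequality gives the first inequality in
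\[
(1-\delta)\Omega(g,t)-o(1)\le\tfrac1NI(W;\Yv(g)|W[t])\le\sum_{l\le k}c_l(t_l)+\log(1+gv_k)+o(1).
\]
The second bounds the first $k$ layers by their entropy and the others by their average power. The $o(1)$ terms tend to zero in probability over the codebooks. The right side is $\Omega(g,t)+o(1)$.

Since $v_0<P$, the event $\|\Xv\|^2>NP$ has vanishing probability. Rescale such words to energy $NP$. This changes error probabilities by $o(1)$ and conditional entropies of $W$ by $o(N)$, and the encoder is almost surely injective. Average over $g=h_i$ by bounded convergence. There are finitely many pairs $(i,t)$, so one codebook serves them all. Letting $\delta\to0$ slowly with $N$ gives (a), and also
\[
\tfrac1NI(W;\Yv_i|W[t],h_i)\to\br{\Fb_i}0t .
\]
Hence $\frac1NH(W|W[t],\Yv_i,h_i)\to\br{F_i}0t$. Subtracting this from the same limit for $t'$ gives (b). \hfill$\square$

\section{Proof of the Lower Bounds in Theorems~\ref{t:ol}--\ref{t:cl}}\label{a:ach}

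\subsection{Coding Over Many Slots}

Let $(A_m,B_m)$ be i.i.d.\ copies of $(A,B)$, where $A$ takes at most $e^{cN}$ values. The variance of $\log P_{A|B}(A|B)$ is at most $(cN+2)^2$. By Chebyshev's inequality, the following standard facts therefore hold for $M\ge M_0(c,\delta)$, \emph{uniformly in $N$}.
\begin{enumerate}
\item[(F1)] Slepian--Wolf coding \cite{SW}: there is a function $\Phi$ of $A^M$, with at most $e^{M[H(A|B)+N\delta]}$ values, such that $(\Phi,B^M)$ determines $A^M$ with error probability at most $\delta$.
\item[(F2)] Privacy amplification \cite{BBCM}: let $\Phi$ be any function of $A^M$ with $|\Phi|$ values, and let $|\mathcal K|\le e^{M[H(A|B)-N\delta]}/|\Phi|$. Then some function $K\in\mathcal K$ of $A^M$ is within total variation $\delta$ of being uniform and independent of $(\Phi,B^M)$.
\item[(F3)] Random coding: if $A$ is uniform, a codebook of at most $e^{M[I(A;B)-N\delta]}$ independent uniform words of length $M$ has average error probability at most $\delta$ on the channel from $A$ to $B$.
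\end{enumerate}
A key within total variation $\delta$ of this ideal has equivocation at least $(1-\delta)\log|\mathcal K|-\log2$. We always choose $\delta$ first, then $M$, and then $N$. In one slot, let $\Psi=\max\{s_j:s_j\le h_1\}$, $B_1=(\Yv_1,h_1)$ and $B_2=(\Yv_2,h_2,\Psi)$. Note that $\Psi$ is independent of $(W,\Yv_2,h_2)$, and that the feedback rate is at most $\log(J+1)/N\to0$.

To reach general profiles, take grids with $v_0\to P$, $s_J\to\infty$ and mesh tending to zero. Replace each profile by the largest grid profile below it. This preserves order and converges from below for almost every $v$. Since $F_1$ is left-continuous, dominated convergence applies to both terms of (\ref{e:ollo}) and to $G$. It also applies to $D_1$ when $\theta$ is bounded.

\subsection{The Open-Loop Scheme}

Let $\alpha\le\theta$ be grid profiles. Put
\[
U=W[\theta],\qquad V=W[\alpha],\qquad T=\big(\Psi,\,W[\alpha\one\{\alpha>\Psi\}]\big).
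\]
Thus $T$ consists of $\Psi$, $V$ and the kept layers. By Lemma~\ref{l:code}(b),
\[
\tfrac1NH(V|U,B_1)\to\br{F_1}\alpha\theta,\qquad
\tfrac1NH(T|U,B_2)\to\RB(\alpha)+\br{F_2}\alpha\theta .
\]
Suppose first that the messages $W_m$ are i.i.d.\ and that everyone is told $S=(U^M,\Phi(V^M))$, where $\Phi$ comes from (F1) with $(A,B)=(V,(U,B_1))$. Bob recovers $V^M$, and then $T^M$ by Lemma~\ref{l:code}(a). For large $N$ his error probability is at most $2\delta$. By (F2) with $(A,B)=(T,(U,B_2))$, a key of rate
\[
\RB(\alpha)+\br{F_2-F_1}\alpha\theta-2\delta-o(1)
\]
can be extracted from $T^M$, if this number is positive.

We remove the announcement as in \cite{YAG}. For some value of $S$, the conditional error probability and the conditional total variation sum to at most $3\delta$. Fix that value in advance, and let Alice draw her messages from their conditional distribution. This is an open-loop protocol, because $S$ is a function of the messages alone. This proves (\ref{e:ollo}).

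If $\theta=\alpha$, no $\Phi$ is needed and the slots remain independent, so $\Cind\ge\RB^*$. If the key is extracted from $V^M$ instead of $T^M$, no feedback is needed, so $C_0\ge\br{F_2-F_1}\alpha\theta$.

\subsection{The Closed-Loop Scheme}

Directly from the definitions, for $\varphi\ge0$,
\begin{equation}\label{e:trunc}
D_\varphi(\alpha\wedge c,\theta\wedge c)\le D_\varphi(\alpha,\theta),\qquad
G(\alpha\wedge c,\theta\wedge c)\ge G(\alpha,\theta)-\br{\Fb_1F_2}c\infty .
\end{equation}
Also $D_1(0,0)=-\bar C<0$. At an arbitrarily small loss, we may thus assume that the profiles are bounded and that the average of $D_1$ is negative. A mixture is realized by cutting every slot into sub-blocks with independent messages, over which the three quantities in (\ref{e:three}) add. So it suffices to describe one pair of grid profiles.

Let $(\sigma,\tau)$ equal $(0,\Psi\wedge\theta)$ on the kept layers and $(\theta,\theta)$ on the dropped layers. The dropped layers form an initial interval of values of $v$, so $\sigma$ and $\tau$ are grid profiles. Put
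\[
U=W[\theta],\qquad V=W[\tau],\qquad T=(\Psi,W[\sigma]).
\]
The repair bits are those of $V$ that are not in $U$. Let $\ell(\Psi)$ be their length in nats, and let $\bar t$ be the largest grid profile. Lemma~\ref{l:code}(b) and the lengths of the strings give
\begin{equation}\label{e:three}
\begin{gathered}
\tfrac1N\E\ell\to\br{\Pr(\alpha\le\Psi<s)}\alpha\theta,\qquad
\tfrac1NI(U;B_1)\to\br{\Fb_1}\theta{\bar t},\\
\tfrac1NH(T|V,B_2)\to\br{\Pr(\Psi\ge s\vee\alpha)F_2}0\theta .
\end{gathered}
\end{equation}
As the grid is refined, the first limit minus the second tends to $D_1$, and the third tends to $G$. So we may assume $\E\ell+3N\delta\le I(U;B_1)$.

Use $k+1$ batches of $M$ slots. Each batch has its own public random codebook for $U^M$, as in (F3), indexed by the bit strings of length $\lceil M(\E\ell+N\delta)/\log 2\rceil$. The index sent in a batch is the concatenation of the repair bits of the preceding batch, padded or truncated to this length. The first batch sends a fixed index. All bits below $\theta$ are fresh. Each codebook is independent of its index, so the messages $W_m$ of all slots are i.i.d.\ and uniform, and they are independent of the gains and noises.

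By Chebyshev's inequality, truncation has probability at most $\delta$ per batch when $M$ is large, uniformly in $N$. Bob decodes all indices, and so learns $V_m$ in the first $k$ batches. He then obtains $T_m$ by Lemma~\ref{l:code}(a), since $\tau\le h_1$ on the kept layers. His total error probability is $O(k\delta)$.

The codebooks can be generated from the variables $(V_m,\Psi_m)$ and independent randomness. Indeed, these variables determine each index and the word at that index, and the other words are independent of all messages, gains and noises. The variables $(V_m,B_{2m})$ of the last batch are independent of the earlier batches. Hence (F2), applied to the first $kM$ slots with $(A,B)=(T,(V,B_2))$ and constant $\Phi$, gives a key that is secret from Eve even given the codebooks. Its rate is
\[
\frac k{k+1}\Big[\frac1NH(T|V,B_2)-\delta\Big]-o(1).
\]
Fix codebooks for which the error probability and the total variation sum to $O(k\delta)$. Taking $k$ large and then $\delta$ small proves $\Ccl\ge\Gamma(1)$. \hfill$\square$

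\section{Proof of the Upper Bounds in Theorems~\ref{t:ol}--\ref{t:cl}}\label{a:conv}

We write $\ent$ for differential entropy and $\hv=(\hv_1,\hv_2)$.

\subsection{The Profile of an Arbitrary Input}

The following is a form of the single-crossing property \cite{GWSV,BS}.

\begin{lemma}\label{l:prof}
Let $\E\|\Xv\|^2\le NP$, and let $\Yv(g)=\sqrt g\,\Xv+\Zv$, with the noise independent of $(\Xv,A)$. There is a profile $t$, called the profile of $\Xv$ given $A$, such that
\[
I(\Xv;\Yv(g)|A)=N\,\Omega(g,t)\qquad\text{for all }g\ge0 .
\]
Enlarging $A$ can only lower $t$.
\end{lemma}
\begin{proof}
Let $e(s)$ be the MMSE per symbol of $\Xv$ given $(A,\Yv(s))$. By \cite{GSV}, the mutual information is $N\int_0^ge(s)\,ds$. For $s<s'$, observing $\Yv(s')$ is equivalent to observing $\Yv(s)$ and a second output with gain $s'-s$ and independent noise. Estimating the residual linearly from the second output gives
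\[
e(s')\le\frac{e(s)}{1+(s'-s)e(s)}.
\]
Hence $\iota(s)=[1/e(s)-s]^{-1}$ is nonincreasing with values in $[0,P]$, and $e(s)=\int_0^{\iota(s)}w_v(s)\,dv$. Let $t(v)$ be the length of the interval $\{s:\iota(s)>v\}$ and apply Fubini's theorem. Enlarging $A$ lowers $e$, hence $\iota$, hence $t$.
\end{proof}

\subsection{Removing the Dependence on Bob's Noise}

Through the feedback, $K$ and $\Xv$ may depend on Bob's noise. The next lemma, which follows the transport method of Polyanskiy and Wu \cite{PW}, shows that this dependence is negligible.

\begin{lemma}\label{l:noise}
Let $Z$ and $Z'$ be standard Gaussian vectors in $\mathbb R^d$. Suppose that $\E\|S\|^2<\infty$, that $I(Z;S,A)\le\beta$, and that $Z'$ is independent of $(S,A)$. Then
\[
|\ent(S+Z|A)-\ent(S+Z'|A)|\le2\beta+\sqrt{2\beta(4\beta+2d)} .
\]
\end{lemma}
\begin{proof}
Put $Y=S+Z$ and $Y'=S+Z'$. Let $f$ be minus the logarithm of the density of $Y'$ given $A$. Then $f(y)-\|y\|^2/2$ is concave, and $\nabla f(Y')=\E[Z'|Y',A]$. We have $\E f(Y')=\ent(Y'|A)$ and $\E f(Y)=\ent(Y|A)+\Delta$, where $\Delta$ is the relative entropy of $(Y,A)$ with respect to $(Y',A)$. By data processing, $0\le\Delta\le\beta$.

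Jensen's inequality gives $\E\exp(\|\nabla f(Y')\|^2/4)\le2^{d/2}$. The variational formula for relative entropy then bounds both $\E\|\nabla f(Y)\|^2$ and $\E\|\nabla f(Y')\|^2$ by $4\beta+2d$.

Talagrand's inequality \cite{Tal} states that the squared quadratic transport distance to the standard Gaussian is at most twice the relative entropy. Applied conditionally on $(S,A)$, it gives a coupling with $\E\|Y-Y'\|^2\le2\beta$. Now use
\[
f(y')\le f(y)+\nabla f(y)\cdot(y'-y)+\tfrac12\|y'-y\|^2
\]
in both directions. By the Cauchy--Schwarz inequality, $|\E f(Y)-\E f(Y')|\le\beta+\sqrt{2\beta(4\beta+2d)}$.
\end{proof}

Consider closed-loop protocols that achieve $R$. Fano's inequality gives
\begin{equation}\label{e:fano}
H(K|\Yv_1,\hv)=o(n).
\end{equation}
Since $(\Xv,K)$ is a function of $(\xi,\Psiv)$, we have $I(\Zv_1;\Xv,K,\hv)\le H(\Psiv)=o(n)$. Apply Lemma~\ref{l:noise}, after scaling, with $d=2n$, once with $A=\hv$ and once with $A=(\hv,K)$. It shows that $I(K;\Yv_1|\hv)$ changes by $o(n)$ if $\Yv_1$ is regenerated from $(\Xv,\hv_1)$ with fresh noise. \emph{From now on $\Yv_1$ denotes this regenerated output.} Equation (\ref{e:fano}) still holds.

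The pair $(K,\Yv_2)$ is a function of $(\xi,\Zv_2,\hv_2,\Psiv)$, so
\[
I(K;\hv_1|\Yv_2,\hv_2,\Psiv)\le I(\xi,\Zv_2,\hv_2,\Psiv;\hv_1)\le H(\Psiv).
\]
Thus $H(K|\Yv_2,\hv)\ge nR-o(n)$, and
\begin{equation}\label{e:diff}
nR\le I(K;\Yv_1|\hv)-I(K;\Yv_2|\hv)+o(n).
\end{equation}

\subsection{Reduction to Profiles}

Let $A_m$ consist of Eve's outputs before slot $m$, Bob's outputs after slot $m$, and the gains of all slots other than $m$. Replacing Bob's outputs by Eve's one slot at a time, as in \cite{CK}, gives
\begin{equation}\label{e:tele}
\ent(\Yv_1|\hv)-\ent(\Yv_2|\hv)=\sum_m\big[\ent(\Yv_{1m}|A_m,\hv)-\ent(\Yv_{2m}|A_m,\hv)\big].
\end{equation}
The same identity holds conditionally on $K$.

Let $\theta_m$ be the profile of $\Xv_m$ given Eve's earlier outputs and the earlier gains. These variables and $\Xv_m$ are jointly independent of the gains of slots $m,\dots,M$. Conditionally on $h_{1m}=a$, let $\tau_{m,a}$ and $\sigma_{m,a}$ be the profiles of $\Xv_m$ given $A_m$ and given $(A_m,K)$, respectively. By Lemma~\ref{l:prof},
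\[
\sigma_{m,a}\le\tau_{m,a}\le\theta_m ,
\]
and $\theta_m$ does not depend on $a$. For fixed $(a,v)$, put
\[
r(t)=\int_0^t\big[\one\{s\le a\}-\Fb_2(s)\big]w_v(s)\,ds .
\]
This function vanishes at $0$, is nondecreasing on $[0,a]$, and is nonincreasing on $[a,\infty]$. Let $\Av$ denote the average over $m$, the expectation over $a\sim h_1$, and the integral over $v\in(0,P)$. We omit these three arguments from the profiles.

The gain $h_{2m}$ and both noises of slot $m$ are independent of $(\Xv_m,A_m,K,h_{1m})$. By Lemma~\ref{l:prof}, the right side of (\ref{e:tele}) is therefore $n\Av[r(\tau)]$, and its version given $K$ is $n\Av[r(\sigma)]$. So (\ref{e:diff}) becomes
\begin{equation}\label{e:rate}
R\le\Av[r(\tau)-r(\sigma)]+o(1).
\end{equation}

We also bound the left side of (\ref{e:tele}) directly. The power constraint and the chain rule give
\[
\ent(\Yv_1|\hv)\le n\log(\pi e)+n\bar C,\qquad
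\ent(\Yv_2|\hv)=n\log(\pi e)+N\sum_m\br{\Fb_2}0{\theta_m}.
\]
Since $\bar C-\br{\Fb_2}0\theta=\br{\Fb_1-\Fb_2}0\theta+\br{\Fb_1}\theta\infty$, we obtain
\begin{equation}\label{e:budget}
\Av[r(\tau)-r(\theta)]\le\frac1M\sum_m\br{\Fb_1}{\theta_m}\infty .
\end{equation}

\begin{lemma}\label{l:opt}
Let $\kappa\in[0,1]$ and let $\theta$ be a profile. There is a profile $\alpha\le\theta$ such that, for all $\sigma_a\le\tau_a\le\theta$,
\[
\E_a\!\int_0^P\!\big[(1-\kappa)r(\tau_a)+\kappa r(\theta)-r(\sigma_a)\big]dv\le G(\alpha,\theta)-\kappa\br{(F_1-F_1(\alpha))\Fb_2}\alpha\theta .
\]
\end{lemma}
\begin{proof}
If $\sigma_a>a$, then $r(\sigma_a)\ge r(\tau_a)\ge r(\theta)$, and the integrand is at most zero. Otherwise $r(\sigma_a)\ge0$ and $r(\tau_a)\le r(a\wedge\theta)$, and the integrand is at most
\[
q_v(a)=\int_0^{a\wedge\theta(v)}F_2w_v\,ds-\kappa\int_{a\wedge\theta(v)}^{\theta(v)}\Fb_2w_v\,ds .
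\]
The function $q_v$ is continuous and nondecreasing, and it is nonnegative for $a\ge\theta(v)$. Let $\alpha(v)=\inf\{a\ge0:q_v(a)\ge0\}\le\theta(v)$. The left side of the lemma is at most $\int\E[q_v(h_1)\one\{h_1\ge\alpha(v)\}]\,dv$, which equals the right side by Fubini's theorem.

It remains to show that $\alpha$ is nonincreasing. Observe that
\begin{equation}\label{e:ratio}
w_v(s)/w_v(a)\ \text{ increases with $v$ if $s<a$, and decreases with $v$ if $s>a$.}
\end{equation}
Let $v<v'$ and $q_v(a)\ge0$. If $a\ge\theta(v')$, then $q_{v'}(a)\ge0$. Otherwise $a<\theta(v')\le\theta(v)$, and (\ref{e:ratio}) gives $q_{v'}(a)/w_{v'}(a)\ge q_v(a)/w_v(a)\ge0$.
\end{proof}

\subsection{The Four Converses}

\subsubsection{Closed Loop}
Combine (\ref{e:rate}) with $\kappa$ times (\ref{e:budget}), and apply Lemma~\ref{l:opt} to each slot. This gives
\[
R\le\sup\,[G-\kappa D_{\Fb_2}]\qquad\text{for every }\kappa\in[0,1].
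\]
The values of $(G,D_{\Fb_2})$ under mixtures form a bounded convex set that contains $(0,-\bar C)$. By Lagrange duality, the supremum equals $\Gamma(\Fb_2)$ for some $\kappa\ge0$. For this multiplier, $\kappa\bar C\le\Gamma(\Fb_2)$. Since $G\le\Ccsi\le\bar C$, we get $\kappa\le1$. Hence $R\le\Gamma(\Fb_2)\le\Ccsi$.

\subsubsection{Open Loop}
Here $(\Xv_m,A_m)$ is independent of $h_{1m}$, so $\tau_{m,a}=\tau_m$ does not depend on $a$. Apply Lemma~\ref{l:opt} to (\ref{e:rate}), with $\kappa=1$ and with $\tau_m$ in the role of $\theta$. Since $\Fb_1F_2-F_1\Fb_2=F_2-F_1$, this gives (\ref{e:olup}).

\subsubsection{No Feedback}
Now $\sigma_{m,a}=\sigma_m$ does not depend on $a$ either. The main term of (\ref{e:rate}) is then the average of $\br{F_2-F_1}{\sigma_m}{\tau_m}$.

\subsubsection{Independent Slots}
Let $A'_m=(A_m,\Xv_1,\dots,\Xv_{m-1})$. It is independent of $\Xv_m$, so both $\tau_{m,a}$ and the profile of $\Xv_m$ given $A'_m$ equal $\theta_m$. Given the earlier inputs and the gains, the earlier outputs of either receiver contain only independent noise. The chain rule and (\ref{e:fano}) therefore give
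\[
\sum_mI(K;\Xv_m|A'_m,\Yv_{1m},h_{1m})=I(K;\Xv|\Yv_1,\hv)=o(n).
\]
Fix $\delta>0$ and condition on $h_{1m}=a$. Let $\Yv^+$ be an output of gain $a+\delta$ of which $\Yv_{1m}$ is a degraded version. By data processing, the $m$th term is at least
\[
I(K;\Yv^+|A'_m)-I(K;\Yv_{1m}|A'_m)\ge N\br{\one\{a<s\le a+\delta\}}{\sigma_{m,a}}{\theta_m}.
\]
Here we used Lemma~\ref{l:prof} and the fact that the profile given $(A'_m,K)$ is at most $\sigma_{m,a}$.

Let $\mathcal B$ be the set of $(m,a,v)$ with $\sigma\le a$ and $\theta\ge a+\delta$. The last two displays show that $\Av[\one_{\mathcal B}\,w_P(a+\delta)]\to0$. Since $w_P$ is positive and decreasing and $\E h_1<\infty$, also $\Av[a\one_{\mathcal B}]\to0$. Because $r(\theta)-r(\sigma)\le a$, the set $\mathcal B$ contributes at most $o(1)$ to (\ref{e:rate}).

Points with $\sigma>a$ contribute at most zero. At all remaining points, $a\ge\alpha_m:=(\theta_m-\delta)^+$ and
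\[
r(\theta)-r(\sigma)\le\int_0^{\alpha_m}F_2w_v\,ds+\delta .
\]
Hence $R\le\RB^*+\delta P$ for every $\delta>0$. \hfill$\square$

\section{Proofs of Corollaries~\ref{c:two}, \ref{c:csi} and \ref{c:ray}}\label{a:cor}

\subsection{Proof of Corollary~\ref{c:two}}

Call the three terms $x_1(v)$, $x_2(v)$ and $x_3(v)$, and consider the contribution of layer $v$ to (\ref{e:olup}). If $\alpha>a_2$, it is zero. If $a_1<\alpha\le a_2$, the integrand is $pF_2$ below $a_2$ and is nonpositive above $a_2$, so the contribution is at most $x_1$. If $\alpha\le a_1$, the contribution is $\int_0^\theta(F_2-F_1)w_v\,ds$. The function $F_2-F_1$ is nonnegative up to $a_1$, nondecreasing on $(a_1,a_2]$, and nonpositive afterwards. So this integral is at most $x_2\vee x_3$.

In (\ref{e:ollo}), the values $x_1,x_2,x_3$ are attained by $(\alpha,\theta)=(a_2,a_2)$, $(0,a_2)$, $(0,a_1)$. These pairs are in nonincreasing order, so it suffices to show that the largest maximizing index is nondecreasing in $v$. For $i<j$, we have $x_j-x_i=\int\varphi w_v\,ds$, where $\varphi$ does not depend on $v$, is nonnegative to the left of some point, and is nonpositive to its right. By (\ref{e:ratio}), once $x_j\ge x_i$ holds, it holds for all larger $v$. \hfill$\square$

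\subsection{Proof of Corollary~\ref{c:csi}}

Theorem~\ref{t:cl} shows that (i) implies (ii). Assume (iii). If $h_1\le\underline b$ almost surely, then $\Ccsi=0$. Otherwise let $c$ be the constant. For $s<c$, we have $\Fb_1(s)F_2(s)=\Fb_1(c)F_2(s)$. If $c<\overline b$, then $\Fb_1=0$ above $c$, and we take $(\alpha,\theta)=(c,c)$. If $c=\overline b$, then $F_2=1$ above $c$, and we take $(c,\infty)$. In both cases (\ref{e:ollo}) gives $\Ccsi$, which proves (i).

Now suppose that (iii) fails. Then there are $x<y<\overline b$ with $\Pr(\underline b<h_1\le x)>0$ and $\Pr(h_1>y)>0$. For $\kappa>0$, the contribution of layer $v$ to $\Ccsi-G+\kappa D_{\Fb_2}$ is
\[
\E\Big[\one\{h_1<\alpha\}\!\int_0^{h_1}\!F_2w_v\,ds+\kappa\one\{h_1\ge\alpha\}\!\int_{h_1\wedge\theta}^\theta\!\Fb_2w_v\,ds\Big]+\int_\theta^\infty\!\Fb_1(F_2-\kappa)w_v\,ds .
\]
If $\theta(v)<y$, this is at least $\int_y^\infty\Fb_1F_2w_P\,ds-\kappa\E h_1$, which is positive for small $\kappa$. If $\theta(v)\ge y$ and $\kappa\le F_2(y)$, it is at least
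\[
\E\Big[\one\{h_1\le x\}\min\Big\{\int_0^{h_1}F_2w_P\,ds,\ \kappa\int_x^y\Fb_2w_P\,ds\Big\}\Big]>0 .
\]
Neither bound depends on $v$, $\alpha$ or $\theta$. Hence $\Gamma(\Fb_2)<\Ccsi$, and (ii) fails. \hfill$\square$

\subsection{Proof of Corollary~\ref{c:ray}}

(a) Here $F_2>F_1$ on $(0,\infty)$. Take $\theta=\infty$ in (\ref{e:ollo}). With the maximizer $\alpha$ from the proof of Corollary~\ref{c:strict}, the rate exceeds $\RB^*$. With a small constant $\alpha$, the rate exceeds $C_0=\br{F_2-F_1}0\infty$ by
\[
\br{F_1-F_1(\alpha)F_2}0\alpha=\frac{P\alpha^2}{2\lambda_1}+O(\alpha^3)>0 .
\]

(b) The limit in Corollary~\ref{c:high} is the Frullani integral $\log(1+\lambda_1/\lambda_2)$. By Jensen's inequality, $\bar C\ge\log(1+\gamma P)$, where $\gamma=\exp(\E\log h_1)>0$. For large $P$, take $c=\lambda_1\log P$ and $Q=\gamma P/c$ in (\ref{e:high}). Since $F_2(s)\le s/\lambda_2$, the distance to the limit is at most
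\[
\int_c^\infty\frac{\Fb_1}s\,ds+\frac1{\lambda_2}\int_0^\infty\frac{\Fb_1\,ds}{1+sQ}
\le\frac1{P\log P}+\frac{\log(1+\lambda_1Q)}{\lambda_2Q}=O\Big(\frac{\log^2P}P\Big).
\]
Next, $\Ccsi$ minus the objective in (\ref{e:olup}) equals
\[
\br{(\Fb_1-\Fb_1(\alpha))F_2}0\alpha+\br{(F_1-F_1(\alpha))\Fb_2}\alpha\theta+\br{\Fb_1F_2}\theta\infty .
\]
All three integrands are nonnegative. For $P\ge1$, keep only the layers $v\le1$ and use $w_v\ge w_1$. The sum of the three inner integrals with weight $w_1$ is continuous and positive on the compact set $0\le\alpha\le\theta\le\infty$. Let $\eta>0$ be its minimum. Then $\Col\le\Ccsi-\eta$ for all $P\ge1$. Since $\Col$ is nondecreasing in $P$, the claim follows.

(c) Take a mixture that is feasible for $\Gamma(\Fb_2)$, and truncate it at height $c$ using (\ref{e:trunc}). Each truncated pair satisfies $\Fb_2(c)D_1\le D_{\Fb_2}+F_2(c)\bar C$. Give this mixture weight $\Fb_2(c)$, and give the pair $(0,0)$ weight $F_2(c)$. The result is feasible for $\Gamma(1)$, so
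\[
\Gamma(1)\ge\Fb_2(c)\big[\Ccl-\br{\Fb_1F_2}c\infty\big].
\]
The subtracted term is at most $(P/\lambda_2)\int_c^\infty se^{-s/\lambda_1}ds$. On the other hand, $\lambda_2\Ccl\ge\lambda_2\RB(1)$ stays bounded away from zero. Let $\lambda_2\to\infty$ and then $c\to\infty$. \hfill$\square$

\end{document}
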